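\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\Ss}{\mathfrak S}

\title[Products of $H^1$ and $BMO$ with several parameters]{Bilinear decomposition of products of functions in the multi-parameter spaces $H^1$ and $BMO$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Product Hardy space, product $BMO$, paraproduct, Hardy--Orlicz space, wavelet}
\subjclass[2020]{Primary: 42B30, 42B35 \quad Secondary: 42C40}

\begin{document}

\begin{abstract}
Let $H^1(\T^n)$ and $BMO(\T^n)$ be the $n$-parameter spaces of Chang and Fefferman. We solve for these spaces the bilinear decomposition problem of Bonami, Iwaniec, Jones and Zinsmeister. The one-parameter answer $L^1+H^{\log}$ fails for $n\ge2$: there is a product $fb$, with $f\in H^1$ and $b\in BMO$, which is not in $L^1+H^p$ for any $p>0$. We prove instead that
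$$fb=\sum_{A\subset\{1,\dots,n\}}\Ss_A(f,b),$$
where $\Ss_A$ is a bounded bilinear operator with values in $L^1\big(\T^{A^c};H^{\Phi_{|A|}}(\T^A)\big)$ and $\Phi_a(t)\approx t/\log^a(e+t)$. With two parameters, none of the four summands can be removed and none of the powers of the logarithm can be lowered.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The pointwise product of a function $f$ in the Hardy space $H^1$ and a function $b$ in $BMO$ need not be locally integrable. Bonami, Iwaniec, Jones and Zinsmeister \cite{BIJZ} defined $fb$ as a distribution. They showed that it is the sum of an integrable function and an element of a Hardy--Orlicz space, and they asked whether the two summands can be chosen bilinearly. Bonami, Grellier and Ky \cite{BGK} proved that they can:
\begin{equation}\label{one}
fb=\Ss(f,b)+\mathfrak T(f,b),
\end{equation}
where $\Ss$ and $\mathfrak T$ are bounded bilinear operators from $H^1\times BMO$ into $L^1$ and $H^{\log}$ respectively. This decomposition underlies the endpoint theory of commutators in \cite{Ky}. It has been revisited by dyadic methods \cite{BPRS}, and extended to spaces of homogeneous type \cite{FYL} and to martingales \cite{BJXYZ}. All these results have one parameter.

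Here we consider the spaces $H^1(\T^n)$ and $BMO(\T^n)$ of Chang and Fefferman \cite{CF1,CF2}, in which each variable has its own scale. A product now splits into $3^n$ paraproducts. Those in which $b$ is paired with a cancellative function in every variable are well understood \cite{BP,LM,DO}. The others contain averages of $b$ in some of the variables. They are usually either cancelled inside a commutator, or estimated on $L^p$ with $b$ in the smaller space little $bmo$; see \cite{DO,LMV}, and \cite{FLM} for flag analogues. The work closest to ours is that of Pott and Sehba \cite{PS}, who bound multi-parameter paraproducts on product $BMO$ when the symbol has logarithmic mean oscillation. To our knowledge, the following two questions have remained open for every $n\ge2$.

\begin{question}\label{q1}
Is the product of $f\in H^1(\T^n)$ and $b\in BMO(\T^n)$ always the sum of an integrable function and an element of a Hardy--Orlicz space?
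\end{question}

\begin{question}\label{q2}
What is the $n$-parameter form of the bilinear decomposition \eqref{one}?
\end{question}

The answer to Question \ref{q1} is negative, even if any $H^p$ with $p>0$ is allowed. We construct $f$ and $b$ such that the Poisson integral of $fb$ tends uniformly to infinity, in modulus, along a sequence of radii (Theorem \ref{thmB}).

We answer Question \ref{q2} in Theorem \ref{thmA}. There is one summand for each set $A$ of variables. It is integrable in the variables outside $A$, with values in a Hardy--Orlicz space of the variables in $A$, and it loses one logarithm for each element of $A$. For $n=2$ this reads
\begin{equation}\label{two}
fb\in L^1(\T^2)+L^1_{x_2}\big(H^{\Phi_1}_{x_1}\big)+L^1_{x_1}\big(H^{\Phi_1}_{x_2}\big)+H^{\Phi_2}(\T^2).
\end{equation}
Theorem \ref{thmC} shows that all four spaces and all three exponents in \eqref{two} are needed.

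As in \cite{BGK}, we start from the wavelet renormalization of the product, which goes back to Dobyinsky and Meyer. The new difficulty lies in the mixed terms. A slice of a function in product $BMO$ need not be in $BMO$, so the one-parameter theorem cannot be applied slice by slice. Nor can we estimate atoms separately and add up, since the target spaces are only quasi-normed. We use a Carleson estimate for partial wavelet coefficients (Lemma \ref{carleson}) to prove a modular inequality in which the normalizing constant is an arbitrary weight $\lambda$ with $\lambda^{1/2}\in A_1$ (Lemma \ref{modular}). The weight is then built from the unknown slice norms themselves, and absorbed.

Section 2 contains the definitions and the classical results that we use. The three theorems are stated in Section 3. They are proved in Section 4, apart from three key lemmas, whose proofs occupy Section 5.

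We write $\alpha\lesssim\beta$ if $\alpha\le c\beta$ with $c$ depending only on $n$ and on the wavelet, and $\alpha\approx\beta$ if also $\beta\lesssim\alpha$. The circle is $\T=\mathbb R/\mathbb Z$, and $e(t)=e^{2\pi it}$. We put $[n]=\{1,\dots,n\}$ and $\langle u,v\rangle=\int uv$. For an arc $I$, $sI$ is the concentric arc of length $\min(1,s|I|)$; rectangles are dilated side by side. The space $\T^\emptyset$ is a point of measure one.

\section{Preliminaries and notation}

\subsection{Wavelets}
Fix a real compactly supported orthonormal scaling function $\varphi$ and wavelet $\psi$ of class $C^2$ (see \cite{Me}). After an integer translation, $\psi\not\equiv0$ on $[0,1]$. If $I=[k2^{-j},(k+1)2^{-j})\subset[0,1)$ is a dyadic interval of level $j\ge0$, let $\varphi_I$ and $\psi_I$ be the periodizations of $2^{j/2}\varphi(2^jt-k)$ and $2^{j/2}\psi(2^jt-k)$. Let $\D$ consist of these intervals and of one more copy $o$ of $\T$, of level $-1$, with $\psi_o=1$. Then $(\psi_I)_{I\in\D}$ is an orthonormal basis of $L^2(\T)$. There is an integer $m\ge1$ such that $\varphi_I$ and $\psi_I$ are supported in $mI$. Their derivatives of order $s\le2$ are $O(|I|^{-1/2-s})$, and $|\langle u,\psi_I\rangle|\lesssim|I|^{5/2}\|u\|_{C^2}$.

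Let $\Delta_j$ be the orthogonal projection onto the span of the $\psi_I$ of level $j$, and let $E_j=\sum_{i<j}\Delta_i$. For $j\ge0$, the $\varphi_I$ of level $j$ form an orthonormal basis of the range of $E_j$.

For $A\subset[n]$ and $J\in\D^A$, we denote by $\psi_J$ the tensor product of the wavelets of the sides of $J$. Write a point of $\T^n$ as $(x,y)\in\T^{A^c}\times\T^A$, and set
$$g_J(x)=\langle g(x,\cdot),\psi_J\rangle,\qquad S_Ag(x,y)=\Big(\sum_{J\in\D^A}|g_J(x)|^2\frac{\chi_J(y)}{|J|}\Big)^{1/2}.$$
We abbreviate $S=S_{[n]}$. The uncentered strong maximal operator in the variables of $A$ is denoted by $M_A$, or by $M$ when the variables are clear. By iteration of the Fefferman--Stein inequality \cite{FS}, it is bounded on $L^p(\ell^q)$ for $1<p,q<\infty$.

For functions $u$ on $\T^A$ with values in a Hilbert space we have
\begin{equation}\label{LP}
\|S_Au\|_{L^p}\lesssim(p-1)^{-|A|}\|u\|_{L^p},\qquad 1<p\le3/2.
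\end{equation}
Indeed, in one variable $u\mapsto(|J|^{-1/2}\langle u,\psi_J\rangle\chi_J)_J$ is an isometry on $L^2$, and its kernel $K$ satisfies $\|\partial_sK(t,s)\|_{\ell^2}\lesssim\operatorname{dist}(t,s)^{-2}$. It is therefore of weak type $(1,1)$, uniformly in the Hilbert space. The Marcinkiewicz theorem and iteration give \eqref{LP}.

\subsection{The spaces $H^1$ and $BMO$}
The $n$-parameter spaces are those with the norms
$$\|f\|_{H^1}=\|Sf\|_{L^1},\qquad\|b\|_{BMO}=\sup_{|\Omega|>0}\Big(\frac1{|\Omega|}\sum_{R\in\D^n,\ R\subset\Omega}|b_R|^2\Big)^{1/2}.$$
In particular $BMO\subset L^2$. Finite sums of wavelets are dense in $H^1$. Let $H_A$ be the product of the Hilbert transforms in the variables of $A$. The following facts are classical; see \cite{Be,GS,CF1,CF2}, and \cite{HLW} for the wavelet formulation.

\begin{proposition}\label{known}
i) $BMO$ is the dual of $H^1$, and $\sum_R|f_R||b_R|\lesssim\|f\|_{H^1}\|b\|_{BMO}$.

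ii) $\|f\|_{H^1}\approx\sum_{A\subset[n]}\|H_Af\|_{L^1}$, and $\|H_Ag\|_{BMO}\lesssim\|g\|_{L^\infty}$ for every $A$.
\end{proposition}

Following \cite{BIJZ}, the product $fb$ is the distribution $u\mapsto\langle f,ub\rangle$. This presupposes that smooth functions multiply $BMO$, which will also come out of the proof of Theorem \ref{thmA}.

\subsection{Mixed Hardy--Orlicz spaces}
For $0\le a\le n$, put
$$\ell(t)=\log(e^n+t),\qquad\Phi_a(t)=t/\ell(t)^a.$$
The function $\Phi_a$ is increasing and $\Phi_a(t)/t$ is nonincreasing, so $\Phi_a$ is subadditive. Moreover $\Phi_a(t)\le t$, $t^{1/2}\lesssim1+\Phi_a(t)$, and
\begin{equation}\label{ell}
\ell(st)\le(1+\log s)\,\ell(t),\qquad s\ge1.
\end{equation}
Let $\|u\|_{\Phi_a}=\inf\{\lambda>0:\int\Phi_a(|u|/\lambda)\le1\}$. On a probability space, $\|u\|_{L^{1/2}}\lesssim\|u\|_{\Phi_a}\le\|u\|_{L^1}$.

\begin{lemma}\label{disjoint}
Let $F_\alpha$ be disjoint sets of positive measure in a probability space, and suppose that $|u|\ge c_\alpha/|F_\alpha|$ on $F_\alpha$, with $c_\alpha\ge0$. Then
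$$\sum_\alpha\frac{c_\alpha}{\log^a(e/|F_\alpha|)}\lesssim\|u\|_{\Phi_a}.$$
\end{lemma}

\begin{proof}
Assume $\|u\|_{\Phi_a}=1$ and put $t_\alpha=c_\alpha/|F_\alpha|$. Then $\sum|F_\alpha|\Phi_a(t_\alpha)\le1$. Hence $t_\alpha\lesssim|F_\alpha|^{-2}$, so $\ell(t_\alpha)\lesssim\log(e/|F_\alpha|)$. The claim follows.
\end{proof}

\begin{definition}
The space $\X_A^a=L^1\big(\T^{A^c};H^{\Phi_a}(\T^A)\big)$ consists of the series $g=\sum_{J\in\D^A}g_J\otimes\psi_J$, with $g_J\in L^1(\T^{A^c})$, such that
$$\|g\|_{\X_A^a}=\int_{\T^{A^c}}\|S_Ag(x,\cdot)\|_{\Phi_a}\,dx<\infty.$$
We set $\X_A=\X_A^{|A|}$. Thus $\X_\emptyset=L^1(\T^n)$ and $\X_{[n]}=H^{\Phi_n}(\T^n)$.
\end{definition}

Lemma \ref{disjoint} gives
\begin{equation}\label{coef}
|J|^{1/2}\|g_J\|_{L^1}\lesssim\log^a(e/|J|)\,\|g\|_{\X_A^a}.
\end{equation}
Since $\sum_J|J|^2\log^a(e/|J|)<\infty$, the series can be tested against every function with continuous mixed derivatives of order at most two in each variable. These functions include the wavelets. Hence $\X_A^a$ embeds continuously in the space of distributions. By \eqref{coef} and Fatou's lemma it is a complete quasi-normed space. It increases with $a$.

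\section{Statement of the results}

\begin{theorem}[Bilinear decomposition]\label{thmA}
Let $n\ge1$. For every $A\subset[n]$ there is a bounded bilinear operator $\Ss_A:H^1(\T^n)\times BMO(\T^n)\to\X_A$ such that
$$fb=\sum_{A\subset[n]}\Ss_A(f,b)$$
for all $f\in H^1(\T^n)$ and $b\in BMO(\T^n)$.
\end{theorem}

For $n=1$ this is the periodic version of \eqref{one}. For $n\ge2$ the intermediate summands cannot be merged with the two extreme ones. To state this, let $P_r$ be the Poisson integral with the same radius in all the variables:
$$P_rg(x)=\sum_{k\in\mathbb Z^n}r^{|k_1|+\dots+|k_n|}\,\widehat g(k)\,e(k\cdot x).$$

\begin{theorem}\label{thmB}
Let $n\ge2$. There are $f\in H^1(\T^n)$, $b\in BMO(\T^n)$ and radii $r_j\to1$ such that
$$\lim_{j\to\infty}\ \min_{x\in\T^n}|P_{r_j}(fb)(x)|=\infty.$$
Consequently, $fb\notin L^1(\T^n)+H^p(\T^n)$ for every $p>0$.
\end{theorem}

Here $H^p(\T^n)$ is defined by the $n$-parameter Poisson maximal function. The same conclusion holds for every Hardy--Orlicz space defined by that maximal function.

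Our last theorem concerns optimality. A sum of spaces carries the quasi-norm $\inf\sum\|g_A\|$, the infimum being taken over all decompositions.

\begin{theorem}\label{thmC}
Let $\mathcal Y$ be obtained from $\sum_A\X_A$ in one of the following ways.

i) $n\ge1$, and $\X_{[n]}$ is replaced by $\X_{[n]}^a$ with $a<n$.

ii) $n=2$, and $\X_{\{i\}}$ is replaced by $\X_{\{i\}}^a$ with $a<1$, for $i=1$ or $i=2$.

iii) $n=2$, and $\X_\emptyset$ is removed.

Then there is no constant $c$ such that $\|fb\|_{\mathcal Y}\le c\|f\|_{H^1}\|b\|_{BMO}$ for all $f$ and $b$.
\end{theorem}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thmA}}
Suppose first that $f$ and $b$ are finite sums of wavelets. In one variable, telescoping gives
$$fb=\sum_{j\ge-1}\Delta_jf\,\Delta_jb+\sum_{j\ge0}E_jf\,\Delta_jb+\sum_{j\ge0}\Delta_jf\,E_jb.$$
Apply this identity in each variable. We obtain
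\begin{equation}\label{expansion}
fb=\sum\Pi_{B,C,D}(f,b),
\end{equation}
summed over the partitions $[n]=B\cup C\cup D$, where the first, second and third sums are used in the variables of $B$, $C$ and $D$ respectively. Define
$$\Ss_A=\sum_{C\cup D=A}\Pi_{A^c,C,D}.$$

Fix a partition, and put $A=C\cup D$, $a=|D|$ and $\Phi=\Phi_a$. We shall prove that
\begin{equation}\label{main}
\|\Pi_{B,C,D}(f,b)\|_{\X_A^{a}}\lesssim\|f\|_{H^1}\|b\|_{BMO}.
\end{equation}

Let $\eta_R$ be the tensor product of the $\varphi_{R_i}$, $i\in C$, and the $\psi_{R_i}$, $i\notin C$. Define $\zeta_R$ in the same way with $D$ in place of $C$. Then
$$\Pi_{B,C,D}(f,b)=\sum_{R,R'}\langle f,\eta_R\rangle\langle b,\zeta_{R'}\rangle\,\eta_R\zeta_{R'},$$
where $R_i$ and $R'_i$ have the same level, and this level is nonnegative for $i\in A$. A term vanishes unless $R'_i$ is the translate of $R_i$ by $\nu_i|R_i|$ with $|\nu_i|\le m$, for every $i$. Splitting the sum into at most $(2m+1)^n$ parts, we may fix $\nu$. Let $\Pi$ be one such part. In it, $R\mapsto R'$ is injective and acts separately on each side.

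Write $(x,y)\in\T^B\times\T^A$ and $R=I\times J$ accordingly. Set
$$\alpha_R(f)=|R|^{-1/2}|\langle f,\eta_R\rangle|,\qquad\beta_R=|R|^{-1/2}|\langle b,\zeta_{R'}\rangle|.$$
For $i\in A$, the function $\theta_{R_i}=|R_i|^{1/2}\eta_{R_i}\zeta_{R'_i}$ is a multiple of the product of a scaling function and a wavelet of the same level. So it satisfies
\begin{equation}\label{molecule}
\operatorname{supp}\theta_{R_i}\subset mR_i,\quad\int\theta_{R_i}=0,\quad|\theta_{R_i}|\lesssim|R_i|^{-1/2},\quad|\theta'_{R_i}|\lesssim|R_i|^{-3/2}.
\end{equation}
Let $\theta_J$ be the tensor product of these functions. In the variables of $B$ we only use the bound $|\eta_I\zeta_{I'}|\lesssim|I|^{-1}\chi_{mI}$. Thus
$$\Pi(x,\cdot)=\sum_Jc_J(x)\theta_J,\qquad|J|^{-1/2}|c_J(x)|\lesssim\sum_I\alpha_{I\times J}(f)\,\beta_{I\times J}\,\chi_{mI}(x).$$
This leads to the function
$$G[f](x,y)=\Big(\sum_J\Big(\sum_I\alpha_{I\times J}(f)\,\beta_{I\times J}\,\chi_{mI}(x)\Big)^2\chi_J(y)\Big)^{1/2},$$
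which is subadditive in $f$. We need three lemmas, which are proved in Section 5. The second one is used to prove the third.

\begin{lemma}\label{synthesis}
If the factors of the $\theta_J$ satisfy \eqref{molecule}, then for every finitely supported family $(c_J)$,
$$\int_{\T^A}\Phi\Big(S_A\Big(\sum_Jc_J\theta_J\Big)\Big)\lesssim\int_{\T^A}\Phi\Big(\Big(\sum_J|c_J|^2\frac{\chi_J}{|J|}\Big)^{1/2}\Big).$$
\end{lemma}

\begin{lemma}\label{carleson}
Let $Z\subset\T^{D^c}$ and $U\subset Z\times\T^D$ be measurable, with $|U|>0$. For $K\in\D^{D^c}$, let $U(K)=\{t\in\T^D:K\times\{t\}\subset U\}$, and assume that these sets are measurable. Then every $b\in BMO$ satisfies
$$\sum_{K\in\D^{D^c}}\int_{U(K)}|b_K(t)|^2\,dt\lesssim\|b\|_{BMO}^2\,|U|\log^{2|D|}\frac{e|Z|}{|U|}.$$
\end{lemma}

Let $\kappa\ge1$ be the norm of $M$ on $L^2(\T^B)$.

\begin{lemma}\label{modular}
Suppose that $\|b\|_{BMO}=1$. Let $\lambda$ be a positive integrable function on $\T^B$ such that $M(\lambda^{1/2})\le2\kappa\lambda^{1/2}$ everywhere. Then
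$$\int_{\T^n}\lambda(x)\,\Phi\Big(\frac{G[f](x,y)}{\lambda(x)}\Big)\,dx\,dy\lesssim\|f\|_{H^1}+\int_{\T^B}\lambda.$$
\end{lemma}

Assume $\|b\|_{BMO}=1$, and let $N(x)=\|S_A\Pi(x,\cdot)\|_\Phi$. This function is bounded, because $N(x)\le\|\Pi(x,\cdot)\|_{L^2}$. We may suppose that $\int N>0$. For $0<\varepsilon<1$, Rubio de Francia's iteration \cite{RdF} provides the weight
$$\lambda=\varepsilon\Big(\sum_{i\ge0}\frac{M^i(N^{1/2})}{(2\kappa)^i}\Big)^2.$$
It satisfies the hypothesis of Lemma \ref{modular}, and also $\lambda\ge\varepsilon N$ and $\int\lambda\le4\varepsilon\int N$. By \eqref{ell}, at every $x$ with $N(x)>0$ and $\lambda(x)<\infty$,
$$\int\lambda\,\Phi\Big(\frac{S_A\Pi}{\lambda}\Big)dy\ge\int\frac{S_A\Pi}{\ell\big(S_A\Pi/(\varepsilon N)\big)^a}\,dy\ge\frac{N}{(1+\log\frac1\varepsilon)^a}\int\Phi\Big(\frac{S_A\Pi}N\Big)dy.$$
The last integral equals $1$. Apply Lemma \ref{synthesis} to the coefficients $c_J(x)/\lambda(x)$, integrate in $x$, and use Lemma \ref{modular}. We get
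$$\int N\lesssim\Big(1+\log\frac1\varepsilon\Big)^a\Big(\|f\|_{H^1}+\varepsilon\int N\Big),$$
with a constant independent of $\varepsilon$. For $\varepsilon$ small the last term can be absorbed. This proves \eqref{main} for finite sums of wavelets.

Now keep $f$ finite, with all levels less than $j_0$, and let $b\in BMO$ be arbitrary. Levels $j\ge j_0$ occur only in the variables of $C$. There $E_jf=f$, and the operators $\Delta_j$ acting on $b$ add up to $1-E_{j_0}$. So $\Pi_{B,C,D}(f,\cdot)$ is bounded on $L^2$. The partial sums of the wavelet series of $b$ converge to $b$ in $L^2$, and their $BMO$ norms are at most $\|b\|_{BMO}$. Hence \eqref{expansion} remains true, and so does \eqref{main}, by Fatou's lemma.

Since $\X_A^{|D|}\subset\X_A$, each $\Ss_A$ extends by density to a bounded bilinear operator from $H^1\times BMO$ into $\X_A$. For smooth $u$ and finite $f$ we have also obtained $|\langle f,ub\rangle|\le c(u)\|f\|_{H^1}\|b\|_{BMO}$. Thus $ub\in BMO$, the product is a continuous bilinear map from $H^1\times BMO$ into the distributions, and the identity of the theorem passes to the limit. \qed

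\subsection{Proof of Theorem \ref{thmB}}
We construct $f$ and $b$ as functions of two variables $(x,y)$; the same functions serve for all $n\ge2$. Let
$$K_N(t)=\sum_{|\mu|<N}\Big(1-\frac{|\mu|}N\Big)e(\mu t),\qquad Q_N(t)=\sum_{\mu=1}^N\frac{e(\mu t)}\mu.$$
Put $N_1=4$ and $N_{k+1}=2^{N_k^3}$. With $N=N_k$, define
$$f_k=e(N^4x+Ny)\,K_N(y-N^2x),\qquad b_k=e(-N^4x)\,Q_N(y-N^2x).$$
The polynomial $f_k$ has $L^1$ norm $1$, and all its frequencies are positive in both variables. The function $\operatorname{Im}Q_N$ is bounded uniformly in $N$, and $b_k$ is obtained from $2i\,e(-N^4x)\operatorname{Im}Q_N(y-N^2x)$ by keeping the positive frequencies in $y$. Proposition \ref{known} therefore gives $\|f_k\|_{H^1}+\|b_k\|_{BMO}\lesssim1$. Set
$$f=\sum_kk^{-2}f_k,\qquad b=\sum_ll^{-2}b_l,\qquad r_j=e^{-1/N_j}.$$
By continuity of the product, $fb=\sum_{k,l}k^{-2}l^{-2}f_kb_l$.

Let $s=\max(k,l)$. The moduli of the Fourier coefficients of $f_kb_l$ add up to at most $N_s^2$. So the terms with $s<j$ contribute $O(N_{j-1}^2)$ to $P_{r_j}(fb)$.

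Next let $s\ge j$. If $k\ne l$, every frequency $(p,q)$ of $f_kb_l$ has $|p|\ge N_s^4/4$. If $k=l$, the frequencies have the form $(-N_s^2\mu,N_s+\mu)$ with $\mu\in\mathbb Z$. Hence
$$|p|+|q|\ge N_jN_s^{1/2}$$
for all these frequencies, except for the frequency $(0,N_j)$ of $f_jb_j$. Apart from this exception, the terms with $s\ge j$ thus contribute $O\big(\sup_NN^2e^{-\sqrt N}\big)=O(1)$.

The exceptional frequency contributes
$$j^{-4}e^{-1}\,e(N_jy)\sum_{\mu=1}^{N_j}\Big(1-\frac\mu{N_j}\Big)\frac1\mu,$$
whose modulus is at least $j^{-4}e^{-1}(N_{j-1}^3\log2-1)$. This dominates all the other terms and tends to infinity, which proves the first assertion.

If $g\in L^1(\T^n)$, then $\sup_r|P_rg|<\infty$ almost everywhere \cite[Theorem 2.3.1]{Ru}. The same is true for $g\in H^p(\T^n)$ by definition. So $fb\notin L^1+H^p$. \qed

\subsection{Proof of Theorem \ref{thmC}}
For a dyadic interval $J$ of level $j\ge1$ and center $c_J$, let
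$$\gamma_J(t)=\min\Big\{j,\ \log_2\frac m{\operatorname{dist}(t,c_J)}\Big\}.$$
Then $\gamma_J=j$ on $mJ$ and $\|\gamma_J\|_{BMO(\T)}\lesssim1$. Consequently $\gamma_J=u_J+Hv_J$ with $\|u_J\|_\infty+\|v_J\|_\infty\lesssim1$. In each case below we suppose that the constant $c$ exists, and we allow the implicit constants to depend on it.

\medskip
\noindent\emph{i)} Let $R=J^n$, $f=|R|^{-1/2}\psi_R$ and $b=\gamma_J\otimes\dots\otimes\gamma_J$. Then $\|f\|_{H^1}=1$, $\|b\|_{BMO}\lesssim1$ by Proposition \ref{known}, and $fb=j^nf$. By \eqref{coef},
$$|R|^{1/2}|\langle g,\psi_R\rangle|\lesssim j^{a'}\|g\|_{\X_A^{a'}}$$
for every $A$ and $a'$. Hence $j^n\lesssim j^{n-1}+j^a$, which is false for large $j$.

\medskip
\noindent\emph{ii)} By symmetry let $i=2$. To the $2^j$ intervals $J$ of level $j$ assign small dyadic intervals $I_J$ such that the $mI_J$ are disjoint. Set
$$f=\sum_J|J|^{1/2}|I_J|^{-1/2}\,\psi_{I_J}\otimes\psi_J,\qquad b=\sum_J\operatorname{sgn}(\psi_{I_J})\otimes\gamma_J.$$
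Then $\|f\|_{H^1}\le1$. The function $b$ has the form $u+H_{\{2\}}v$ with $\|u\|_\infty+\|v\|_\infty\lesssim1$, so $\|b\|_{BMO}\lesssim1$. Consider the subadditive operator
$$Tg=\sum_{|J|=2^{-j}}|J|^{-1/2}\,|\langle g,1\otimes\psi_J\rangle|\,\chi_J.$$
We have $T(fb)=j\|\psi\|_{L^1}$ everywhere. On the other hand:
\begin{itemize}
\item $\|Tg\|_{L^1}\lesssim\|g\|_{L^1}$;
\item $\|Tg\|_{L^1}\lesssim\|g_o\|_{L^1}\lesssim\|g\|_{\X_{\{1\}}}$, by \eqref{coef};
\item $Tg(y)\le Sg(x,y)$ for all $x$, so $\|Tg\|_{L^{1/2}}\lesssim\|g\|_{\X_{\{1,2\}}}$;
\item $\|Tg\|_{L^1}\lesssim j^a\|g\|_{\X^a_{\{2\}}}$, by Lemma \ref{disjoint} applied for each $x$ to the intervals $J$.
\end{itemize}
Taking $L^{1/2}$ quasi-norms gives $j\lesssim1+j^a$, which is false for large $j$.

\medskip
\noindent\emph{iii)} For $t\in\T$, let $I_j(t)$ be the dyadic interval of level $j$ containing $t$. Fix $(t_1,t_2)$, put $R_{jk}=I_j(t_1)\times I_k(t_2)$, and define
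$$\Lambda(g)=\sum_{j\ge1}\sum_{k=j}^{2j}j^{-2}\,|R_{jk}|^{1/2}\,|\langle g,\psi_{R_{jk}}\rangle|.$$
Lemma \ref{disjoint}, applied to $Sg$ and to the sets $R_{jk}\setminus(R_{j+1,k}\cup R_{j,k+1})$, shows that $\Lambda(g)\lesssim\|g\|_{\X_{\{1,2\}}}$. The same lemma in the first variable shows that
$$\Lambda(g)\lesssim\sum_jj^{-1}|I_j(t_1)|^{1/2}\|g_{I_j(t_1)}\|_{L^1}\lesssim\|g\|_{\X_{\{1\}}}.$$
In the same way $\Lambda(g)\lesssim\|g\|_{\X_{\{2\}}}$.

Take $f=|R|^{-1/2}\psi_R$ and $b=\operatorname{sgn}\psi_R$, where $R$ is a dyadic square shrinking to $(t_1,t_2)$. Then $\Lambda(fb)\lesssim1$, and $fb$ converges weakly to $\|\psi\|_{L^1}^2$ times the Dirac mass at $(t_1,t_2)$. With $w_j(t)=2^{-j/2}|\psi_{I_j(t)}(t)|$, we obtain
$$\sum_{j\ge1}\sum_{k=j}^{2j}j^{-2}w_j(t_1)w_k(t_2)\lesssim1,$$
uniformly in $(t_1,t_2)$. But $\int_\T w_j=\int_0^1|\psi|>0$ for large $j$. Integration in $(t_1,t_2)$ would give $\sum1/j<\infty$. \qed

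\section{Proofs of the key lemmas}

\begin{proof}[Proof of Lemma \ref{synthesis}]
We follow the almost-diagonal argument of Frazier and Jawerth \cite{FJ}. If $A=\emptyset$ there is nothing to prove. In one variable, $\langle\theta_J,\psi_L\rangle$ vanishes if $L=o$ or if $mJ\cap mL=\emptyset$. Otherwise, cancellation of the function with the smaller scale gives
$$|\langle\theta_J,\psi_L\rangle|\lesssim\min\big(|J|/|L|,\,|L|/|J|\big)^{3/2}.$$

For a multi-level $j$, let $u_j=\sum|c_J||J|^{-1/2}\chi_J$, summed over the $J$ of level $j$. Let $L$ have multi-level $l$. The rectangle $L$ and all the $J$ of level $j$ with $mJ\cap mL\ne\emptyset$ lie in a rectangle $Q$ with sides comparable to $\max(2^{-j_i},2^{-l_i})$. Since the $\ell^1$ norm is at most the $\ell^{2/3}$ quasi-norm, the sum of the values of $u_j$ on these $J$ is
$$\lesssim\big(|Q|/|J|\big)^{3/2}\inf_L\big(M(u_j^{2/3})\big)^{3/2}.$$
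In a variable with $j_i\ge l_i$ the resulting factor is $2^{-2(j_i-l_i)}2^{3(j_i-l_i)/2}$. In a variable with $j_i<l_i$ it is $2^{-(l_i-j_i)}$. Therefore
$$|L|^{-1/2}\Big|\Big\langle\sum_Jc_J\theta_J,\psi_L\Big\rangle\Big|\lesssim\sum_j2^{-\sum_i|j_i-l_i|/2}\,\inf_L\big(M(u_j^{2/3})\big)^{3/2}.$$
Put $v_j=u_j^{2/3}$, $V=\|(v_j)\|_{\ell^3}$ and $W=\|(Mv_j)\|_{\ell^3}$. By Young's inequality,
$$S_A\Big(\sum_Jc_J\theta_J\Big)\lesssim W^{3/2},\qquad\text{while}\qquad\Big(\sum_J|c_J|^2\frac{\chi_J}{|J|}\Big)^{1/2}=V^{3/2}.$$
Split $(v_j)$ at the level $V=t$ and use the Fefferman--Stein inequality on $L^{5/4}(\ell^3)$ and $L^2(\ell^3)$:
$$|\{W>t\}|\lesssim t^{-5/4}\int_{V>t}V^{5/4}+t^{-2}\int_{V\le t}V^2.$$
The function $\Psi(t)=\Phi(t^{3/2})$ satisfies
$$\int_0^s\Psi(t)\frac{dt}t\approx\Psi(s),\qquad\int_0^s\frac{\Psi(t)}{t^{5/4}}\frac{dt}t\lesssim\frac{\Psi(s)}{s^{5/4}},\qquad\int_s^\infty\frac{\Psi(t)}{t^2}\frac{dt}t\lesssim\frac{\Psi(s)}{s^2}.$$
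Integrating the distribution inequality against $\Psi(t)\,dt/t$ gives $\int\Psi(W)\lesssim\int\Psi(V)$, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{carleson}]
It suffices to bound the sum $\Sigma$ over a finite set of rectangles $K$. Summing over that set, define
$$g=\sum_K\psi_K\otimes\big(\overline{b_K}\,\chi_{U(K)}\big),\qquad h(z,t)=\Big(|K|^{-1/2}\chi_K(z)\,\overline{b_K(t)}\,\chi_{U(K)}(t)\Big)_K.$$
Then $\langle b,g\rangle=\Sigma$. The $\ell^2$-valued function $h$ is supported in $U$, and $\|h\|_{L^2}^2=\Sigma$. Moreover $Sg=S_Dh$, and this function vanishes for $z\notin Z$. Choose $p$ by $p'=3+\log(|Z|/|U|)$. H\"older's inequality and \eqref{LP} give
\begin{align*}
\|g\|_{H^1}&\le|Z|^{1/p'}\|S_Dh\|_{L^p}\lesssim(p')^{|D|}\,|Z|^{1/p'}\,|U|^{1/p-1/2}\,\Sigma^{1/2}\\
&\lesssim\Big(\log\frac{e|Z|}{|U|}\Big)^{|D|}\,|U|^{1/2}\,\Sigma^{1/2}.
\end{align*}
Since $\Sigma\lesssim\|b\|_{BMO}\|g\|_{H^1}$ by Proposition \ref{known}, the lemma follows.
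\end{proof}

\begin{proof}[Proof of Lemma \ref{modular}]
For a rectangle $L$, write $L^*=5mL$.

\medskip
\noindent\emph{Step 1. Decomposition of $f$.} We refine the level-set decomposition of \cite{Be,CF1} by keeping track of the size of $\lambda$. For $h,k\in\mathbb Z$, let
$$\Omega_h=\{Sf>2^h\},\qquad\widetilde\Omega_h=\{M\chi_{\Omega_h}>1/2\},\qquad Z_k=\{x\in\T^B:\lambda(x)\ge2^k\}.$$
Let $\mathcal R_{k,h}$ be the set of $L=I\times J\in\D^n$ with $f_L\ne0$ such that
$$2^k\le\inf_{I^*}\lambda<2^{k+1},\qquad|L\cap\Omega_h|>\frac{|L|}2\ge|L\cap\Omega_{h+1}|.$$
Every $L$ with $f_L\ne0$ belongs to exactly one of these sets. Put
$$f_{k,h}=\sum_{L\in\mathcal R_{k,h}}f_L\psi_L,\qquad U_{k,h}=\bigcup_{L\in\mathcal R_{k,h}}L^*\subset Z_k\times\T^A.$$
For $I\times J\in\mathcal R_{k,h}$, the hypothesis on $\lambda$ gives
\begin{equation}\label{A1}
\int_{I^*}(2^{-k}\lambda)^{1/2}\lesssim|I|.
\end{equation}
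So there is a constant $k_0$ such that $\lambda\le2^{k+k_0}$ on at least three quarters of $I$. Define
$$F_{k,h}=\big\{(x,y)\in\widetilde\Omega_h\setminus\Omega_{h+1}:\ 2^k\le\lambda(x)\le2^{k+k_0}\big\}.$$
Each $L\in\mathcal R_{k,h}$ lies in $\widetilde\Omega_h$ and satisfies $|L\cap F_{k,h}|\ge|L|/4$. By this and the $L^2$ bound for $M$,
\begin{equation}\label{atom}
\|f_{k,h}\|_{L^2}^2\le4\int_{F_{k,h}}(Sf)^2\lesssim4^h|F_{k,h}|,\qquad|U_{k,h}|\lesssim|F_{k,h}|\le|Z_k|.
\end{equation}
For fixed $h$ the sets $F_{k,h}$ have bounded overlap, and $|\widetilde\Omega_h|\lesssim|\Omega_h|$. Hence
\begin{equation}\label{sums}
\sum_{k,h}2^h|F_{k,h}|\lesssim\|f\|_{H^1},\qquad\sum_k2^k|Z_k|\lesssim\int\lambda.
\end{equation}

\medskip
\noindent\emph{Step 2. One piece.} Fix $(k,h)$ with $\mathcal R_{k,h}\ne\emptyset$. Write $u=f_{k,h}$, $U=U_{k,h}$, $F=F_{k,h}$ and $\rho=2^{-k}\lambda$. We claim that $G[u]$ is supported in $U$ and that
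\begin{equation}\label{piece}
\int G[u]\,\rho^{1/4}\lesssim2^h\,|F|\log^a\frac{e|Z_k|}{|F|}.
\end{equation}

Let $\mathcal R$ be the set of those $R$ for which $\alpha_R(u)\ne0$. If $R\in\mathcal R$, there is $L\in\mathcal R_{k,h}$ with $\langle\psi_L,\eta_R\rangle\ne0$. Then $L_i=R_i$ for $i\notin C$. For $i\in C$, the level of $L_i$ is less than that of $R_i$, because a scaling function is orthogonal to the wavelets of the same or higher level, and $mL_i$ meets $mR_i$. It follows that
\begin{equation}\label{inside}
mR\cup mR'\subset L^*\subset U.
\end{equation}
This gives the assertion about the support.

Write $R=I\times J_C\times J_D$ and $y=(y_C,y_D)$. All sums and suprema below are restricted to $R\in\mathcal R$. The Cauchy--Schwarz inequality in $I$ gives $G[u]\le\sigma\tau$, where
\begin{align*}
\sigma(x,y)^2&=\sum_{J_D\ni y_D}\ \sup_{J_C\ni y_C}\ \sum_I\alpha_R(u)^2\,\chi_{mI}(x),\\
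\tau(x,y)^2&=\sup_{J_D\ni y_D}\ \sum_{J_C\ni y_C}\ \sum_I\beta_R^2\,\chi_{mI}(x).
\end{align*}

To estimate $\sigma$, put $K=I\times J_D$. The partial coefficient $u_K$ is a function of $y_C$, and $\alpha_R(u)\lesssim|K|^{-1/2}M_Cu_K(y_C)$ for $y_C\in J_C$. If $u_K\ne0$, then $I$ satisfies \eqref{A1}. Therefore
$$\int\sigma^2\rho^{1/2}\lesssim\sum_K\|M_Cu_K\|_{L^2}^2\lesssim\|u\|_{L^2}^2\lesssim4^h|F|.$$

To estimate $\tau$, put $K=I\times J_C$, so that $R'=K'\times J'_D$. By \eqref{inside}, the scaling function $\varphi_{J'_D}$ is supported in $U(K')$. Hence, for $y_D\in J_D$,
$$\beta_R\lesssim|K|^{-1/2}M_D\big(b_{K'}\chi_{U(K')}\big)(y_D).$$
The map $K\mapsto K'$ is injective, and $U$ is a finite union of rectangles. Lemma \ref{carleson} with $Z=Z_k\times\T^C$ gives
$$\int\tau^2\lesssim\sum_{K'}\int_{U(K')}|b_{K'}|^2\lesssim|U|\log^{2a}\frac{e|Z_k|}{|U|}\lesssim|F|\log^{2a}\frac{e|Z_k|}{|F|}.$$
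In the last step we used \eqref{atom} and the fact that $t\log^{2a}(e/t)$ is increasing on $(0,1]$ up to a constant factor. Now \eqref{piece} follows from the Cauchy--Schwarz inequality.

\medskip
\noindent\emph{Step 3. Removal of the logarithm.} Put $q=h-k$. We show that
\begin{equation}\label{final}
\int\lambda\,\Phi\big(G[u]/\lambda\big)\lesssim2^h|F|+2^{k-|q|}|Z_k|.
\end{equation}
Recall that $\rho\ge1$ on $U$. If $q\le0$, then $\Phi(t)\le t$ and \eqref{piece} bound the left side by a multiple of $2^h|Z_k|$, which gives \eqref{final}.

Suppose $q\ge1$. The part of $U$ where $G[u]\le2^h$ contributes at most $2^h|U|\lesssim2^h|F|$. On the rest of $U$ we have $\ell(2^{-k}G[u])\gtrsim q$, and \eqref{ell} gives
$$\lambda\,\Phi\big(G[u]/\lambda\big)\le\frac{(1+\log\rho)^a\,G[u]}{\ell(2^{-k}G[u])^a}\lesssim q^{-a}\rho^{1/4}\,G[u].$$
If $|F|\ge8^{-q}|Z_k|$, the logarithm in \eqref{piece} is $O(q)$. Otherwise,
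$$|F|\log^a\frac{e|Z_k|}{|F|}\lesssim|F|^{2/3}|Z_k|^{1/3}\le4^{-q}|Z_k|.$$
In both cases \eqref{piece} yields \eqref{final}.

Finally, $G[f]\le\sum_{k,h}G[f_{k,h}]$, and $\Phi$ is increasing and subadditive. Summing \eqref{final} over $(k,h)$ and using \eqref{sums} completes the proof.
\end{proof}

\end{document}
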